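\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\sst}{\mathrm{ss}}\newcommand{\CH}{\mathrm{CH}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}\newtheorem{example}[prop]{Example}

\title[Motivic classes of classifying stacks]{The motivic classes of
$B\mathrm{Spin}_n$ for $n\leq 14$, of $BF_4$, and of $BE_6$}
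\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expected class formula says that the classifying stack of a connected group
and the group itself are inverse to each other in the Grothendieck ring of
stacks. Pirisi and Talpo proved it for $G_2$, $\Spin_7$ and $\Spin_8$, and
conjectured that it fails for $\Spin_n$ when $n\geq15$. We prove it over $\C$ in
the whole remaining range $9\leq n\leq14$, and for the simply connected groups
$F_4$ and $E_6$. These classifying stacks also have mixed Tate motives with
integral coefficients, and finitely generated Chow rings. The proof computes the
quotient stack of a representation twice: as a vector bundle, and as a union of
strata which reduce to smaller groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be the class of the affine line, and let $\{BG\}$ be the class of the
classifying stack of a group $G$, in the Grothendieck ring of complex algebraic
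stacks. The group $\SL_2$ has two orbits on the plane, with stabilizers $\SL_2$
and $\mathbb{G}_a$. Since $[\C^2/\SL_2]$ is also a vector bundle over $B\SL_2$,
\[
\LL^2\{B\SL_2\}=\{B\SL_2\}+\LL^{-1}.
\]
Hence $\{B\SL_2\}=1/(\LL^3-\LL)$. This is an instance of the \emph{expected class
formula} for a connected group,
\begin{equation}\label{eqn:expected}
\{BG\}=\{G\}^{-1}.
\end{equation}

For point counts over a finite field, \eqref{eqn:expected} follows from Lang's
theorem. In topology it corresponds to the relation between the rational
cohomology of $G$ and that of $BG$. In the Grothendieck ring it is more delicate,
because $G$-torsors need not be Zariski locally trivial; see \cite{BD,Ek1}. It is
a counterpart of Noether's problem, and Ekedahl showed that the analogous formula
$\{BG\}=1$ fails for some finite groups \cite{Ek2}.

Formula \eqref{eqn:expected} holds for $\GL_n$, $\SL_n$ and $\Sp_{2n}$. Bergh
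proved it for $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$ \cite{Be}. For $\SO_n$ it is
due to Dhillon--Young and Talpo--Vistoli \cite{DY,TV}. The closest work to ours is
that of Pirisi and Talpo \cite{PT}. They proved the formula for $G_2$, $\Spin_7$
and $\Spin_8$, reduced the case of spin groups to a sequence of finite $2$-groups,
and conjectured that it fails for $\Spin_n$ with $n\geq15$.

The simplest case beyond their results is $\Spin_{10}$. It has two nonzero orbits
on half-spinors \cite{Ig}, which give
\[
(\LL^{16}-1)\{B\Spin_{10}\}=\LL^{-10}\{B\SL_5\}+\LL^{-8}\{B\Spin_7\}.
\]
For larger groups there are many more orbits, and disconnected stabilizers appear.
Our aim is to deal with both difficulties and obtain the following.

\begin{thm*}[cf.\ Theorem \ref{thm:main}]
Formula \eqref{eqn:expected} holds for $\Spin_n$ with $n\leq14$ and for the simply
connected groups $F_4$ and $E_6$. It holds for every simply connected semisimple
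group of rank at most $6$. In all these cases the motive of $BG$ is mixed Tate.
\end{thm*}

The last assertion answers, for these groups, the question studied by Totaro in
\cite{To2}. Stable rationality of $B\Spin_n$ for $n\leq14$ is known; see \cite{RS}
and its references. That property concerns one open subset of a representation,
whereas \eqref{eqn:expected} depends on every stratum.

Two points make the calculation possible. First, the unstable part of a
representation can be expressed through centralizers of tori alone (Proposition
\ref{prop:KN}), so its orbits never have to be listed. Second, this comparison
works in two directions. We use it to pass from a spin group to a generic
stabilizer. We then treat that stabilizer by realizing it, up to a torus, as a
generic stabilizer for general linear groups permuted by a finite group.

We do not decide the conjecture of Pirisi and Talpo for $n\geq15$, and we do not
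treat $E_7$ or $E_8$. We work only over $\C$, while \cite{PT} allows more general
fields.

\subsection*{Organization of the paper}
Section \ref{s:prelim} introduces a class of stacks for which both the class and
the motive are under control, and Section \ref{s:main} states the main theorem.
Sections \ref{s:perm} and \ref{s:KN} contain the general tools. In Section
\ref{s:stab} we treat the disconnected stabilizers, in Section \ref{s:spin} the
spin groups, and in Section \ref{s:tri} the group $\Spin_8\rtimes S_3$. The proof
is completed in Section \ref{s:proof}.

\subsection*{Acknowledgements}
Studying $BG$ by stratifying a representation is the method of
\cite{Ve,Be,TV,PT}. The recursion in Proposition \ref{prop:KN} is a version of
Kirwan's recursion for Betti numbers \cite{Ki}. Lemma \ref{lem:chain} adapts the
reduction in \cite{PT}. The open orbits on spinors were used in Galois cohomology
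by Rost and Garibaldi; see \cite{Ga}.

\section{Stack preliminaries}\label{s:prelim}

A \emph{group} is a complex linear algebraic group $G$, with identity component
$G^\circ$. Reductive groups may be disconnected. A \emph{stack} is a quotient
$[X/G]$ of a smooth quasi-projective variety by a linearized action. A
\emph{stratification} is a finite partition into smooth locally closed pieces
which can be ordered so that every initial union is open.

\subsection{Classes and motives}
The Grothendieck ring of stacks is obtained from that of varieties by inverting
$\LL$ and all $\LL^n-1$, $n\geq1$. For $G\subset\GL_N$ one has
$\{[X/G]\}=\{(X\times\GL_N)/G\}/\{\GL_N\}$ \cite{Ek1}. Let $\Lambda$ be the
subring generated by $\LL^{\pm1}$ and the $(\LL^n-1)^{-1}$.

\begin{lem}\label{lem:value}
Suppose that $\{BG\}\in\Lambda$. If $G$ is connected and reductive, then
\eqref{eqn:expected} holds. If $G$ is finite, then $\{BG\}=1$.
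\end{lem}

\begin{proof}
The virtual Poincar\'e polynomial extends to a ring homomorphism $P$ with values
in $\mathbb{Q}(t)$. It is injective on $\Lambda$, since $P(\LL)=t^2$. We have
$P(\GL_N/G)=P(\GL_N)/P(G)$ for connected $G$, and $P(\GL_N/G)=P(\GL_N)$ for finite
$G$; see \cite{BP}. Finally, $\{G\}\in\Lambda$ for connected reductive $G$, by the
Bruhat decomposition.
\end{proof}

A stack $\cX$ has a motive $M(\cX)$ in Voevodsky's category
$\mathrm{DM}(\C;\Z)$. It is a homotopy colimit of motives of smooth varieties, and
it satisfies homotopy invariance and has Gysin triangles \cite{To2,HP}. A motive
is \emph{mixed Tate} if it lies in the localizing subcategory generated by the
objects $\Z(i)$.

\subsection{Tractable stacks}

\begin{defn}
The \emph{tractable} stacks form the smallest class, closed under isomorphism,
with the following properties.
\begin{itemize}
\item[(T1)] The empty stack and the point are tractable.
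\item[(T2)] If $\cY\to\cX$ is a torsor under a vector bundle, then $\cX$ is
tractable if and only if $\cY$ is.
\item[(T3)] If $\cZ\subset\cX$ is smooth and closed, and two of $\cZ$, $\cX$,
$\cX\setminus\cZ$ are tractable, then so is the third.
\item[(T4)] If $E\to\cX$ is a vector bundle of rank $r>0$ and $E\setminus0$ is
tractable, then so is $\cX$.
\end{itemize}
A group $G$ is \emph{tractable} if $BG'$ is tractable for every subgroup
$G'\subset G$ of finite index.
\end{defn}

\begin{prop}\label{prop:tate}
If $\cX$ is tractable, then $\{\cX\}\in\Lambda$ and $M(\cX)$ is mixed Tate.
\end{prop}

\begin{proof}
Both properties satisfy (T1)--(T3). The first satisfies (T4) because
$\{E\setminus0\}=(\LL^r-1)\{\cX\}$.

Suppose that $M(E\setminus0)$ is mixed Tate. Stratify $E^{\oplus k}\setminus0$ by
the first nonzero component. The strata are vector bundles over $E\setminus0$, so
$M(E^{\oplus k}\setminus0)$ is mixed Tate. The cone of its map to $M(\cX)$ is
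$M(\cX)(rk)[2rk]$. For a smooth variety $Y$ and integers $a,b$, the group
$\mathrm{Hom}(M(Y)(a)[b],M(\cX)(n)[2n])$ vanishes for large $n$. Indeed, the
motivic complex $M(\cX)(n-a)$ lies in cohomological degrees at most $n-a$, and $Y$
has finite Nisnevich cohomological dimension. Hence $M(\cX)$ is the homotopy
colimit of the $M(E^{\oplus k}\setminus0)$, and is mixed Tate.
\end{proof}

By (T3), if all but one among a stack and its strata are tractable, then all are.
We use this, and the next lemma, without further comment.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] If $\cY\to\cX$ is a $\GL_n$-torsor, then $\cX$ is tractable if and only
if $\cY$ is.
\item[(b)] If $G=U\rtimes L$ with $U$ unipotent, then $[X/G]$ is tractable if and
only if $[X/L]$ is.
\item[(c)] Products of tractable stacks are tractable. Moreover
$\cX\times B\mu_n$ is tractable if and only if $\cX$ is.
\end{itemize}
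\end{lem}

\begin{proof}
(a) Build a frame of the associated bundle $E$ one vector at a time. Each step
takes the complement in $E$ of a proper subbundle $E'$. This is an $E'$-torsor
over $(E/E')\setminus0$, so (T2)--(T4) apply.

(b) Let $(U_i)$ be the lower central series of $U$. The group $U_iL$ acts on
$U_iL/U_{i+1}L$ by affine transformations. Thus $[X/U_{i+1}L]\to[X/U_iL]$ is a
torsor under a vector bundle.

(c) For tractable $\cY$, the stacks $\cX$ with $\cX\times\cY$ tractable satisfy
(T1)--(T4). For the second claim, both $\cX$ and $\cX\times B\mu_n$ are
$\Gm$-torsors over $\cX\times B\Gm$.
\end{proof}

\begin{example}\label{ex:S3}
Let $S_3$ act on $\C^2$ as a reflection group. Then $[(\C^2\setminus0)/S_3]$ has
two strata: $\Gm\times B\mu_2$, and the complement of a cuspidal cubic in $\C^2$.
So $BS_3$ is tractable. Every subgroup of $S_3\times\mu_2$ is abelian or
isomorphic to $S_3$ or $S_3\times\mu_2$. Hence this group is tractable.
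\end{example}

\subsection{Normal loci}
We need the following standard reduction. Its form in equivariant cohomology is
\cite[Lemma 8.6]{AR}, and the term normal locus is taken from that paper.

\begin{lem}\label{lem:normal}
Let $G$ act on $X$, let $A\subset X$ be locally closed, and assume that both are
smooth and equidimensional. Let $N$ be the stabilizer of $A$. Suppose that every
orbit meets $A$, and that $gA\cap A\neq\emptyset$ implies $g\in N$. Then
$[X/G]\cong[A/N]$.
\end{lem}

\begin{proof}
The morphism $G\times^NA\to X$ is a bijection of smooth equidimensional complex
varieties. It is an isomorphism by Zariski's main theorem.
\end{proof}

\section{The main theorem}\label{s:main}

\begin{thm}\label{thm:main}
Let $G$ be one of the following.
\begin{itemize}
\item[(i)] A connected reductive group whose derived group is a product of groups
from the list $\SL_n$, $\Sp_{2n}$, $G_2$, $F_4$, simply connected $E_6$, and
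$\Spin_k$ with $3\leq k\leq14$.
\item[(ii)] An extraspecial $2$-group of order at most $2^{13}$.
\end{itemize}
Then $\{BG\}=\{G\}^{-1}$ in case \textup{(i)}, and $\{BG\}=1$ in case
\textup{(ii)}. In both cases $M(BG)$ is mixed Tate, and $\CH^*(BG)$ is a finitely
generated ring.
\end{thm}

Case (i) contains all simply connected semisimple groups of rank at most $6$. The
main task, finished in Section \ref{s:proof}, is to show that $BG$ is tractable.

\section{Groups with permuted factors}\label{s:perm}

\begin{lem}\label{lem:perm}
Let $K$ be a product of groups $\GL_n$, $\SL_n$ and $\Sp_{2n}$. Let a tractable
group $Q$ act on $K$ by permuting equal factors. Then $K\rtimes Q$ is tractable.
\end{lem}

\begin{proof}
We use induction on $\dim K$, and omit trivial factors. A subgroup of finite index
has the form $K\rtimes Q'$. It acts on the sum of the standard representations of
the factors. An orbit is determined by the set $J$ of nonzero components, up to
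$Q'$. Take the first basis vector in each component of $J\neq\emptyset$. Its
stabilizer is $U\rtimes(K'\rtimes Q'')$, where $U$ is unipotent, $K'$ is a smaller
product of the same kind, and $Q''$ is the stabilizer of $J$. Now apply (T4).
\end{proof}

For $J\subset I$, let $E_J\subset\C^I$ be the set of vectors whose nonzero
coordinates are exactly those in $J$.

\begin{lem}\label{lem:torus}
Let $G$ act linearly on $\C^I$, permuting the coordinate axes.
\begin{itemize}
\item[(a)] If $G$ is tractable, then $[E_J/G']$ is tractable for every $J$ and
every subgroup $G'$ of finite index which preserves $J$.
\item[(b)] Suppose that $G^\circ$ is transitive on $E_I$, that $H\subset G$ is the
stabilizer of a point of $E_I$, and that $H\cap G^\circ$ is connected. Then $G$ is
tractable if and only if $H$ is.
\end{itemize}
\end{lem}

\begin{proof}
(a) The vector bundle $[\C^J/G']$ over $BG'$ is stratified by $[E_J/G']$ and by
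stacks $[E_{J'}/G'']$ with $J'\subsetneq J$. Use induction on $|J|$.

(b) We have $[E_I/G']=B(H\cap G')$, and the groups $H\cap G'$ are exactly the
subgroups of finite index in $H$. So (a) gives one implication. For the other, we
prove the conclusion of (a) by descending induction on $|J|$, starting at $J=I$.
For $J\neq I$ consider the vector bundle $[(E_J\times\C^{I\setminus J})/G']$ over
$[E_J/G']$. The complement of its zero section is stratified by stacks
$[E_{J'}/G'']$ with $J'\supsetneq J$, so (T4) applies. The case $J=\emptyset$ is
the claim.
\end{proof}

\begin{example}\label{ex:S4}
Let $\Gm^3\rtimes S_3$ act on $\C^3$ by the characters $s_2s_3/s_1$,
$s_3s_1/s_2$, $s_1s_2/s_3$ and by permutations. The stabilizer of $(1,1,1)$ is
$\mu_2^2\rtimes S_3\cong S_4$. Hence $BS_4$ is tractable, by Lemmas \ref{lem:perm}
and \ref{lem:torus}(a).
\end{example}

\begin{example}\label{ex:R}
Let $T\subset\SL_3$ be the diagonal torus. Its normalizer is $T\rtimes S_3$, where
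a permutation is represented by its matrix times its sign. Let $\tau$ denote the
automorphism $g\mapsto{}^tg^{-1}$, and put
\[
R=(T\rtimes S_3)\rtimes\langle\tau\rangle=T\rtimes W,\qquad
W=S_3\times\langle\tau\rangle.
\]
We claim that $R$ and $R/\mu_3$ are tractable.

Take $\Gm^7$ with coordinates $x_1,x_2,x_3,y_1,y_2,y_3,s$. Let $S_3$ permute the
indices, and let $\tau$ exchange $x$ and $y$. Then $W$ permutes the five
characters $sx_iy_i$, $sx_1x_2x_3$, $sy_1y_2y_3$. The product of the first three,
divided by the last two, is $s$. So their common kernel is
$\{s=1,\ y=x^{-1},\ x_1x_2x_3=1\}=T$. By Example \ref{ex:S3} and Lemmas
\ref{lem:perm} and \ref{lem:torus}(b), the group $R$ is tractable. The character
lattices of $T$ and $T/\mu_3$ are both hexagonal, and $W$ is the full symmetry
group of each. Hence $R/\mu_3\cong R$.
\end{example}

\section{Stratification of a representation by instability}\label{s:KN}

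Let $G$ be reductive, $K\subset G$ a connected normal subgroup, $V$ a
representation of $G$, and $\chi$ a $G$-invariant character of $K$, possibly with
rational exponents. Let $V^\sst$ be the open set where some $K$-semi-invariant of
weight $k\chi$, $k>0$, is nonzero. If $K$ has a dense orbit and $f\neq0$ has
weight $\chi$, then $V^\sst=\{f\neq0\}$.

Fix a rational Euclidean norm on the cocharacters of $K$ which is invariant under
conjugation by $G$. A cocharacter $\lambda$ defines a parabolic subgroup
$U_\lambda\rtimes Z_K(\lambda)$ of $K$. The norm associates to it a character
$\lambda^*$ of $Z_K(\lambda)$, and we put
$\chi_\lambda=\chi-\langle\chi,\lambda\rangle\|\lambda\|^{-2}\lambda^*$. Let
$X_\lambda$ be the semistable locus of the fixed space $V^\lambda$ for
$(Z_K(\lambda),\chi_\lambda)$. Let $Y_\lambda=X_\lambda\times V^{\lambda>0}$, where
$V^{\lambda>0}$ is the sum of the positive weight spaces.

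\begin{thm}[Kempf, Hesselink, Kirwan, Ness; see {\cite[\S\S12--13]{Ki}},
\cite{Ho}]\label{thm:KN}
The set $V\setminus V^\sst$ is a finite disjoint union of smooth locally closed
subvarieties
\[
S_\lambda=KY_\lambda\cong K\times^{U_\lambda Z_K(\lambda)}Y_\lambda .
\]
They are indexed by distinct $K$-conjugacy classes of primitive cocharacters with
$\langle\chi,\lambda\rangle<0$, namely those which optimally destabilize some
point. The boundary of $S_\lambda$ meets only strata with a strictly larger value
of $|\langle\chi,\lambda\rangle|/\|\lambda\|$.
\end{thm}

\begin{prop}\label{prop:KN}
\begin{itemize}
\item[(a)] Suppose that $BZ_G(S)$ is tractable for every torus $S\subset K$,
including $S=1$. Then $[V^\sst/G]$ is tractable.
\item[(b)] Suppose that $K$ contains a subgroup $Z\cong\Gm$, central in $G$, which
acts on $V\neq0$ by scalar multiplication and on which $\chi$ is positive. Suppose
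that $BZ_G(S)$ is tractable for every torus $S\subset K$ not contained in $Z$. If
$[V^\sst/G]$ is tractable, then so is $BG$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\chi$ and the norm are invariant, $G$ permutes the strata. The stabilizer
of $S_\lambda$ is $KZ_G(\lambda)$, and $Z_G(\lambda)$ preserves $\chi_\lambda$,
$X_\lambda$ and $Y_\lambda$. Hence
\[
[GS_\lambda/G]\cong[Y_\lambda/U_\lambda\rtimes Z_G(\lambda)].
\]
This stack is tractable if $[X_\lambda/Z_G(\lambda)]$ is.

(a) We use induction on $\dim V$, and may assume $V^\sst\neq\emptyset$. Then
$V^\lambda\neq V$ for every stratum, because $\langle\chi,\lambda\rangle<0$. For a
torus $S\subset Z_K(\lambda)$, its centralizer in $Z_G(\lambda)$ is
$Z_G(S\cdot\lambda(\Gm))$. So the hypothesis passes to
$Z_K(\lambda)\subset Z_G(\lambda)$, and all unstable strata are tractable by
induction. The vector bundle $[V/G]$ is tractable too.

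(b) If $\lambda$ does not take values in $Z$, then (a) applies to
$Z_K(\lambda)\subset Z_G(\lambda)$, and the stratum is tractable. If $\lambda$
takes values in $Z$, then all its weights on $V$ are negative, and the stratum is
$\{0\}$. Therefore $[V/G]$ or $[(V\setminus0)/G]$ is tractable. Apply (T2) or
(T4).
\end{proof}

The centralizers are described by the next lemma.

\begin{lem}\label{lem:levi}
Let $G=G^\circ\rtimes\Gamma$ be reductive, where the finite group $\Gamma$
preserves a Borel subgroup and a maximal torus in it.
\begin{itemize}
\item[(a)] After conjugating a torus $S$ by $G^\circ$, we have
$Z_G(S)=L\rtimes\Gamma_\lambda$. Here $\lambda$ is a dominant generic cocharacter
of $S$, the group $\Gamma_\lambda$ is its stabilizer in $\Gamma$, and
$L=Z_{G^\circ}(\lambda)$.
\item[(b)] If $G^\circ$ is simply connected, then so is the derived group $L'$ of
$L$. Moreover $L\rtimes\Gamma_\lambda$ is tractable if $L'\rtimes\Gamma_\lambda$
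is.
\end{itemize}
\end{lem}

\begin{proof}
(a) A generic cocharacter of $S$ has the same weight spaces as $S$ in a faithful
representation, hence the same centralizer. We may conjugate it to be dominant. If
$g\gamma$ centralizes $\lambda$, then $\gamma(\lambda)$ is dominant and conjugate
to $\lambda$. Hence $\gamma(\lambda)=\lambda$.

(b) The first statement is standard. The character group of $L$ has a basis of
fundamental weights, which $\Gamma_\lambda$ permutes. Apply Lemma
\ref{lem:torus}(b).
\end{proof}

\begin{cor}\label{cor:null}
Let $G$ be simply connected and semisimple, and suppose that the derived groups of
its proper Levi subgroups are tractable. Let $V\neq0$ be a representation with
null cone $\cN$, and let $\Gm$ act by scalars. If
$[(V\setminus\cN)/G\times\Gm]$ is tractable, then so is $G$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:KN}(b) to $K=G\times\Gm$, with $\chi$ the second
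projection, and use Lemma \ref{lem:levi}.
\end{proof}

\section{Computation of the stabilizers}\label{s:stab}

\subsection{Extensions by cyclic groups}
Let $\Gamma$ be a finite cyclic group with a homomorphism to $\mu_2$, possibly
trivial. Through this homomorphism, let it act on a product of two equal groups by
exchanging the factors, and on $\SL_n$ by $\tau(g)={}^tg^{-1}$.

\begin{prop}\label{prop:stab}
The groups $G_2$ and $(G_2\times G_2)\rtimes\Gamma$ are tractable. So is
$\SL_n\rtimes\Gamma$ for odd $n$.
\end{prop}

\begin{proof}
Consider a product of general linear groups, extended by $\Gamma$ permuting the
factors. By Lemma \ref{lem:levi}(a), its torus centralizers have the same form. So
by Lemma \ref{lem:perm} it satisfies the hypothesis of Proposition
\ref{prop:KN}(a). The same holds for every subgroup of $\Gamma$.

Let $\GL_7\times\Gm$ act on $\bigwedge^3\C^7$ by $(g,s)\phi=s^{-1}g\phi$. There is
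a dense orbit, which is the complement of the zero set of a semi-invariant $f$.
The generic stabilizer in $\GL_7$ is $G_2\times\mu_3$ \cite{SK}, so in
$\GL_7\times\Gm$ it is $G_2\times\Gm$. Thus $G_2\times\Gm$ is tractable, and so is
$G_2$. Now use two copies of this representation, exchanged by $\Gamma$, and the
semi-invariant $f(\phi_1)f(\phi_2)$. We find that $(G_2\times\Gm)^2\rtimes\Gamma$
is tractable. Lemma \ref{lem:torus}(b) removes the two factors $\Gm$.

For $n=2k+1$, let $(\GL_n^2\times\Gm)\rtimes\Gamma$ act on $n\times n$ matrices by
\begin{equation}\label{eqn:herm}
(g,h,s)X=s^{-1}gX\,{}^th,
\end{equation}
with $\Gamma$ acting through transposition. The invertible matrices form one
orbit. The stabilizer of the identity is $M\rtimes\Gamma$, where
$M=\{(g,h,s):g\,{}^th=s\}$, so this group is tractable. The characters
\begin{equation}\label{eqn:z}
z_1=s^{-k}\det g,\qquad z_2=s^{-k}\det h
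\end{equation}
of $M$ are permuted by $\Gamma$ and satisfy $z_1z_2=s$. They map $M$ onto $\Gm^2$
with kernel $\{(g,{}^tg^{-1},1):g\in\SL_n\}$. Apply Lemma \ref{lem:torus}(b).
\end{proof}

\subsection{A subgroup of $F_4$}
Let $R$ be as in Example \ref{ex:R}, and let $\epsilon:R\to\langle\tau\rangle$ be
the projection. Let $R$ act on $\SL_3$ through $\epsilon$, and put
\[
N_0=(\SL_3\rtimes R)/\mu_3,
\]
where $\mu_3$ is embedded diagonally in $\SL_3\times T$.

\begin{prop}\label{prop:N0}
The group $N_0$ is tractable.
\end{prop}

\begin{proof}
Let $R$ act on $\GL_3^2$ by exchanging the factors through $\epsilon$. Let
$R'\subset R$ have finite index, and let $L\subset\GL_3^2$ be a block diagonal
Levi subgroup preserved by $R'$. Put
\[
L\circ R'=(L\rtimes R')/\{(\zeta,\zeta^{-1};\zeta):\zeta\in\mu_3\}.
\]
When $\epsilon(R')=1$ we use the same notation for $L\subset\GL_3$, omitting the
second factor. By Lemma \ref{lem:levi}(a), torus centralizers in these groups are
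again groups of this kind. We first show that they are all tractable.

\emph{Step 1: $L$ is a proper Levi subgroup.}
Then $L$ has a block of size one. Consider the characters of $L$ which are trivial
on the image of $\mu_3$. They form a sublattice of index $3$ in the character
lattice, and it has a basis permuted by $R'$. This is clear if $\epsilon(R')=1$.
Otherwise let $d_b,d_b'$ be the determinants of corresponding blocks of the two
factors, of size $n_b$, numbered so that $n_1=1$. A suitable basis is
\[
d_1^2/d_1',\qquad (d_1')^2/d_1,\qquad d_b/d_1^{n_b},\qquad
d_b'/(d_1')^{n_b}\qquad(b\neq1).
\]
Lemma \ref{lem:torus}(b) reduces $L\circ R'$ to $L'\rtimes R'$, where $L'$ is the
derived group of $L$. This group is tractable by Lemma \ref{lem:perm} and Example
\ref{ex:R}.

\emph{Step 2: $L=\GL_3$ or $L=\GL_3^2$.}
The group $\GL_3^2\circ R'$ acts on pairs of $3\times3$ matrices by
\[
(g,h;r)(X,Y)=(gXr^{-1},\,hY\,{}^tr)\quad(r\in\ker\epsilon),\qquad
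\tau(X,Y)=(Y,X).
\]
We apply Proposition \ref{prop:KN}(b) three times. Each time $\chi$ is the
determinant, or the product of the two determinants, and the semistable locus is
the single orbit of invertible matrices.

Suppose first that $\epsilon(R')=1$. Let $\GL_3\circ R'$ act on $X$ alone, with
$K=\GL_3$. The stabilizer is $R'/\mu_3$, which is tractable by Example \ref{ex:R}.
The relevant centralizers are covered by Step 1, so $\GL_3\circ R'$ is tractable.
Next let $\GL_3^2\circ R'$ act on $Y$ alone, with $K$ the second factor. The
stabilizer is $\GL_3\circ R'$, so $\GL_3^2\circ R'$ is tractable.

If $\epsilon(R')\neq1$, use the pair $(X,Y)$, with $K=\GL_3^2$ and $Z$ the
diagonal scalars. The stabilizer is $R'/\mu_3$. A torus of $K$ not contained in
$Z$ has centralizer $L\circ R''$, where either $L$ is proper or $\epsilon(R'')=1$.
Both cases have been treated.

\emph{Step 3.}
Let $(\GL_3^2\circ R')\times\Gm$ act by \eqref{eqn:herm}, with $R'$ acting through
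$\epsilon$ by transposition. Proposition \ref{prop:KN}(a), with
$K=\GL_3^2\times\Gm$, shows that $B((M\rtimes R')/\mu_3)$ is tractable for every
$R'$. The characters \eqref{eqn:z} are trivial on $\mu_3$. Hence Lemma
\ref{lem:torus}(b) shows that $N_0$ is tractable.
\end{proof}

\section{Spin groups}\label{s:spin}

\subsection{Comparison of consecutive spin groups}
Let $\GSpin_n$ be the even Clifford group of $\C^n$, with orthonormal basis
$e_1,\dots,e_n$. It is a central extension of $\SO_n$ by $\Gm$. For
$0\leq r\leq n$, let $G_{n,r}\subset\GSpin_n$ be the preimage of
$(\mu_2^r\times\mathrm{O}_{n-r})\cap\SO_n$. Since $\Spin_n$ is the kernel of the
spinor norm, $B\Spin_n\to BG_{n,0}$ is a $\Gm$-torsor.

\begin{lem}\label{lem:chain}
Let $m\geq1$, and suppose that $BG_{n,r}$ is tractable for all $n\leq2m$ and all
$r$. If one of $\Spin_{2m+1}$, $\Spin_{2m+2}$ is tractable, then $BG_{n,r}$ is
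tractable for all $n\leq2m+2$ and all $r$.
\end{lem}

\begin{proof}
Let $n\in\{2m+1,2m+2\}$ and $r<n$, and let $G_{n,r}$ act on $\C^{n-r}$. If
$n-r\geq2$, the nonzero isotropic vectors form one orbit. Its stabilizer is
$U\rtimes G_{n-2,r}$ with $U$ unipotent, so this stratum is tractable. The
non-isotropic vectors have the normal locus $\C^*e_{r+1}$. By Lemma
\ref{lem:normal}, their quotient stack is a $\Gm$-torsor over $BG_{n,r+1}$. Hence
$BG_{n,r}$ is tractable if and only if $BG_{n,r+1}$ is.

The element $e_1\cdots e_{2m+2}$ is central in the even Clifford group, and a
scalar multiple of it has order two. Therefore
$G_{2m+2,2m+2}\cong G_{2m+1,2m+1}\times\mu_2$. This links the two values of $n$.
\end{proof}

\subsection{Open orbits on spinors}
We use the following known facts \cite{Ig,Po,SK}; see also \cite{Ga} and, for the
stabilizers of spinors, \cite{GG}. The group $\Spin_{10}$ has a dense orbit on its
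half-spin representation. In each column of the table below, the ring of
invariants of $G$ on $V$ is generated by one form $f$ of degree $d$. The set
$\{f\neq0\}$ is a single orbit of $G\times\Gm$, and the stabilizer in $G$ of one
of its points is $H$.
\begin{equation}\label{eqn:table}
\begin{array}{c|cccc}
G&\Spin_7&\Spin_{11}&\Spin_{14}&E_6\\ \hline
\dim V&8&32&64&27\\
d&2&4&8&3\\
H&G_2&\SL_5&G_2\times G_2&F_4
\end{array}
\end{equation}

\begin{lem}\label{lem:split}
In each column, the stabilizer $N$ in $G\times\Gm$ is isomorphic to
$H\rtimes\Gamma$ with $\Gamma$ cyclic. A generator of $\Gamma$ acts trivially, or
by $\tau$ on $\SL_5$, or by exchanging the factors of $G_2\times G_2$.
\end{lem}

\begin{proof}
Projection to $\Gm$ embeds $N/H$ in $\mu_d$. Let $e$ be its order. The listed
automorphisms represent all outer automorphism classes of $H$. So a generator of
$N/H$ has a lift $g$ which acts by one of them. The element $g^e$ lies in $H$ and
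acts by an inner automorphism from the list, hence trivially. Thus $g^e$ is
central in $H$. This gives $g^e=1$ unless $H=\SL_5$. In that case $e$ divides $4$,
and we replace $g$ by $g^5$.
\end{proof}

\begin{prop}\label{prop:spin}
The stack $BG_{n,r}$ is tractable for all $n\leq14$ and all $r$. In particular
$\Spin_n$ is tractable for $3\leq n\leq14$.
\end{prop}

\begin{proof}
For $n\leq2$ the groups $G_{n,r}$ are diagonalizable. We apply Lemma
\ref{lem:chain} for $m=1,\dots,6$. For $m=1,2$ use $\Spin_3=\SL_2$ and
$\Spin_5=\Sp_4$.

For $m=3,4,5,6$ use $\Spin_7$, $\Spin_{10}$, $\Spin_{11}$, $\Spin_{14}$
respectively. The derived group of a proper Levi subgroup is a product of special
linear groups and at most one $\Spin_k$ with $k\leq2m$. It is tractable by
induction, so Corollary \ref{cor:null} applies. For $\Spin_{10}$ the complement of
the null cone in the half-spin representation is empty. In the other three cases
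its quotient stack is $BN$, which is tractable by Lemma \ref{lem:split} and
Proposition \ref{prop:stab}.
\end{proof}

\begin{cor}\label{cor:pin}
The groups $\Spin_6\rtimes\mu_2$ and $\Spin_8\rtimes\mu_2$, defined by a diagram
involution, are tractable.
\end{cor}

\begin{proof}
The diagram involution of $\Spin_{2k}$ is conjugation by a non-isotropic vector.
We have $G_{2k+1,1}=\GSpin_{2k}\rtimes\mu_2$, where $\mu_2$ is generated by a
scalar multiple of $e_1e_2$ and acts by this involution. The spinor norm of
$\GSpin_{2k}$, extended trivially to $\mu_2$, has kernel $\Spin_{2k}\rtimes\mu_2$.
\end{proof}

\section{Triality}\label{s:tri}

We recall some facts from \cite{SV} and \cite[\S\S37--39]{KMRT}. Let $C$ be the
complex octonions, with norm $q$. Let $J=H_3(C)$ be the Albert algebra, so that
$F_4=\mathrm{Aut}(J)$. The stabilizer of the set of three diagonal idempotents is
$\Spin_8\rtimes S_3$. Here $S_3$ consists of permutation matrices. It centralizes
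$G_2=\mathrm{Aut}(C)$ and preserves a pinning of $\Spin_8$.

This group acts on the space $V=C^3$ of off-diagonal entries $(x,y,z)$. The ring
of $\Spin_8$-invariants is generated by $q(x)$, $q(y)$, $q(z)$ and
$t=\mathrm{Re}(xyz)$ \cite{Sch}. The group $\Spin_8$ is transitive on pairs
$(x,y)$ with $q(x)=q(y)=1$, and the stabilizer of $(1,1)$ is $G_2$. Put
\[
\delta=t^2-q(x)q(y)q(z),\qquad \hat G=(\Spin_8\times\Gm^3)\rtimes S_3,
\]
where $\Gm^3$ scales $x$, $y$ and $z$.

Fix a nondegenerate quadratic subalgebra $P\subset C$. Its stabilizer in $G_2$ is
$\SL_3\rtimes\langle\tau\rangle$. The subalgebra $H_3(P)$ is the Jordan algebra of
all complex $3\times3$ matrices. Its stabilizer in $F_4$ is
$((\SL_3\times\SL_3)/\mu_3)\rtimes\langle\tau\rangle$. On $H_3(P)$ the first
factor acts trivially, the second by conjugation, and $\tau$ by transposition.
Consequently the stabilizer of $A=P^3$ in $\Spin_8\rtimes S_3$ is the group $N_0$
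of Proposition \ref{prop:N0}. Its stabilizer in $\hat G$ is $N=\Gm^3\rtimes N_0$,
which is tractable by Lemma \ref{lem:perm}.

\begin{lem}\label{lem:trinormal}
We have $[\{v\in V:\delta\neq0\}/\hat G]\cong[\{v\in A:\delta\neq0\}/N]$.
\end{lem}

\begin{proof}
For $v=(x,y,z)$ with $\delta\neq0$, put $x^*=\overline{yz}$, $y^*=\overline{zx}$
and $z^*=\overline{xy}$. The planes
\[
P_1=\langle x,x^*\rangle,\qquad P_2=\langle y,y^*\rangle,\qquad
P_3=\langle z,z^*\rangle
\]
have Gram determinant $-\delta$, so they are nondegenerate. The subspace
$P_1\times P_2\times P_3$ depends $\hat G$-equivariantly on $v$, and it equals $A$
when $v\in A$. This gives the second condition of Lemma \ref{lem:normal}.

The equivariant product $(u,w)\mapsto\overline{uw}$ sends $(y,z)$, $(y,z^*)$,
$(y^*,z)$, $(y^*,z^*)$ to
\[
x^*,\qquad q(y)x,\qquad q(z)x,\qquad (xy)(zx)=x(yz)x=2tx-q(x)x^* .
\]
So it maps $P_2\times P_3$ to $P_1$, and similarly after cyclic permutation. Using
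$\Spin_8$, we may assume that $1\in P_1$ and $1\in P_2$. Then $1\in P_3$, and
multiplying by $1$ shows that $P_1=P_2=P_3$. This plane is a nondegenerate
quadratic subalgebra, and $G_2$ moves it to $P$. Hence every orbit meets $A$.
\end{proof}

\begin{prop}\label{prop:tri}
The stack $B(\Spin_8\rtimes S_3)$ is tractable.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:KN}(b) to $\hat G$ and $V$. Take $K=\hat G^\circ$,
let $Z$ be the diagonal of $\Gm^3$, and let $\chi$ be the product of its three
coordinates. The semi-invariants of weight $k\chi$ are polynomials in $t$ and
$\delta$. Hence
\[
V^\sst=\{\delta\neq0\}\sqcup\{\delta=0,\ t\neq0\}.
\]

\emph{The centralizers.}
By Lemma \ref{lem:levi}(a), a torus not contained in $Z$ has centralizer
$(L\times\Gm^3)\rtimes\Gamma'$ with $\Gamma'\subset S_3$. Here either
$L\neq\Spin_8$ or $|\Gamma'|\leq2$. Inspection of the diagram $D_4$ leaves two
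cases. In the first, $L'$ is a product of special linear groups permuted by
$\Gamma'$. In the second, $L'$ is $\Spin_6$ or $\Spin_8$, and $\Gamma'$ is trivial
or acts by a diagram involution. These centralizers are tractable by Lemmas
\ref{lem:perm} and \ref{lem:levi}(b) and Corollary \ref{cor:pin}.

\emph{The locus $\delta=0$, $t\neq0$.}
Here $q(x)q(y)\neq0$. So every orbit contains a point $(1,1,1+n)$ with $n$
imaginary and $q(n)=0$. This locus is a fibre of the quotient map of the affine
variety $\{t\neq0\}$, and its closed orbit is that of $v_0=(1,1,1)$.

If an element of $\hat G^\circ$ fixes $v_0$, its $\Gm^3$-component consists of
three signs with product $1$. The centre of $\Spin_8$ acts by exactly these signs.
So the stabilizer of $v_0$ is $G_2\times(\mu_2^2\rtimes S_3)=G_2\times S_4$. Its
classifying stack is tractable by Proposition \ref{prop:stab} and Example
\ref{ex:S4}.

As $G_2$-modules, $V=\C^3\oplus(\C^7)^3$, and the tangent space to the orbit of
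$v_0$ is $\C^3\oplus(\C^7)^2$. The normal space is therefore $\C^7$, and $S_4$
acts on it by scalars. By Luna's slice theorem \cite{Lu}, the locus is
$\hat G\times^{G_2\times S_4}\cN_7$, where $\cN_7\subset\C^7$ is the isotropic
cone. The group $G_2$ is transitive on isotropic lines, and the stabilizer $Q$ of
such a line is parabolic with Levi factor $\GL_2$. So
$[(\cN_7\setminus0)/G_2\times S_4]$ is a $\Gm$-torsor over $BQ\times BS_4$. Both
strata of the locus are thus tractable.

\emph{The locus $\delta\neq0$.}
Identify $A$ with the space of $3\times3$ matrices $(a_{ij})$ with zero diagonal.
The group $N$ permutes the six coordinate axes, and
\[
4\delta=(b_1-b_2)^2,\qquad b_1=a_{12}a_{23}a_{31},\qquad b_2=a_{21}a_{32}a_{13}.
\]
The open set $\{(b_1,b_2)\neq(0,0)\}$ is a union of coordinate strata. Its
quotient by $N$ is tractable by Lemma \ref{lem:torus}(a). The closed subset
$\{b_1=b_2\neq0\}$ is the $N$-orbit of $v_0$, since $T\times\Gm^3$ is already
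transitive on it. The stabilizer is $(\SL_3\rtimes\langle\tau\rangle)\times S_4$,
so this stratum is tractable by Proposition \ref{prop:stab}. Removing it and using
Lemma \ref{lem:trinormal}, we see that $[\{\delta\neq0\}/\hat G]$ is tractable.

We conclude that $B\hat G$ is tractable. Finally, let $\hat G$ act on $\C^3$
through $\Gm^3\rtimes S_3$. The open stratum is $B(\Spin_8\rtimes S_3)$ and the
origin gives $B\hat G$. The other two strata have the form
$[E_J/(\Spin_8\times\Gm^3)\rtimes\mu_2]$. They are tractable by Corollary
\ref{cor:pin} and Lemmas \ref{lem:perm} and \ref{lem:torus}(a). Hence the open
stratum is tractable.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{prop}\label{prop:F4}
The groups $F_4$ and simply connected $E_6$ are tractable.
\end{prop}

\begin{proof}
The derived groups of their proper Levi subgroups are products of special linear
groups, symplectic groups, $\Spin_7$, $\Spin_8$ and $\Spin_{10}$. So Corollary
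\ref{cor:null} applies to both groups.

Let $F_4$ act on the elements of trace zero in $J$. The null cone consists of the
elements whose cubic characteristic polynomial has a triple root.

An element with three distinct roots determines an unordered frame of primitive
idempotents, and $F_4$ is transitive on frames. By Lemma \ref{lem:normal}, these
elements give the stack $[D/\Spin_8\rtimes S_3]$, where $D\subset\C^2$ is the
complement of the three reflection lines. The other strata of
$[\C^2/\Spin_8\rtimes S_3]$ are $\Gm\times B(\Spin_8\rtimes\mu_2)$ and
$B(\Spin_8\rtimes S_3)$. So this stack is tractable by Corollary \ref{cor:pin} and
Proposition \ref{prop:tri}.

An element with exactly two distinct roots is uniquely of the form $a(3e-1)+n$.
Here $a\neq0$, the idempotent $e$ is primitive, and $n$ is an isotropic vector in
the nine-dimensional trace-zero part of $\{u\in J:eu=0\}$. The group $F_4$ is
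transitive on primitive idempotents, with stabilizer $\Spin_9$. These elements
therefore give the strata $\Gm\times B\Spin_9$ and
$\Gm\times B(\C^7\rtimes\Spin_7)$, which are tractable. Thus $F_4$ is tractable.

For $E_6$ use the last column of \eqref{eqn:table}. By Lemma \ref{lem:split}, the
stabilizer in $E_6\times\Gm$ is the product of $F_4$ and a cyclic group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i), the derived group $G'$ is tractable by Lemma \ref{lem:perm} and
Propositions \ref{prop:stab}, \ref{prop:spin} and \ref{prop:F4}. Since $BG'\to BG$
is a torsor under a torus, $BG$ is tractable.

In case (ii), let $|G|=2^{2m+1}$ with $m\leq6$. Both $(G\times\Gm)/\mu_2$ and
$G_{2m+1,2m+1}$ are central extensions of $(\Z/2)^{2m}$ by $\Gm$ with
nondegenerate commutator pairing. Such an extension is determined by its pairing,
so the two groups are isomorphic. Now $G$ is the kernel of the character
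$(g,s)\mapsto s^2$. Hence $BG$ is tractable by Proposition \ref{prop:spin}.

Proposition \ref{prop:tate} and Lemma \ref{lem:value} give the assertions on
$\{BG\}$ and $M(BG)$.

For the Chow ring, choose an embedding $G\subset\GL_N$. The variety $X=\GL_N/G$ is
a $\GL_N$-torsor over $BG$, hence tractable. Its motive is compact and mixed Tate,
so it lies in the thick subcategory generated by the $\Z(i)$. By duality the same
holds for the motive with compact supports $M^c(X)$.

The Chow weight structure restricts to this subcategory, with heart the finite
sums of objects $\Z(i)[2i]$, and $M^c(X)$ has weights $\geq0$ in the homological
convention \cite{Bo}. A weight decomposition thus gives a map from such a finite
sum to $M^c(X)$ whose cone has weights $\geq1$. This map is surjective on the
groups $\mathrm{Hom}(\Z(j)[2j],-)$. Hence $\CH^*(X)$ is a finitely generated
abelian group. By \cite[Theorem 14.1]{To1}, it is the quotient of $\CH^*(BG)$ by
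the Chern classes $c_1,\dots,c_N$ of the embedding. Therefore $\CH^*(BG)$ is a
finite module over $\Z[c_1,\dots,c_N]$.
\end{proof}

\end{document}
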